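\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fc}{\mathfrak c}
\newcommand{\Fq}{\mathfrak q}
\newcommand{\Fs}{\mathfrak s}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\dist}{dist}

\title{Non-minimizing connecting orbits and the topology\\ of the set of minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
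Let $V\ge0$ be a multi-well potential on a Riemannian manifold $M$. We ask when the autonomous system $\Fq''=\nabla V(\Fq)$ must have a connecting orbit which does not minimize the energy. For two wells, we prove that either such an orbit exists or $M$ deformation retracts onto the union of the minimizing heteroclinics. No condition is imposed on any min-max level. We use two assumptions on the minimizers, which hold for instance for all analytic potentials with isotropic wells. In $\R^k$, a non-minimizing orbit therefore exists whenever the set of minimizers has nontrivial reduced homology. On a compact manifold other than a sphere it always exists. We also show that two natural strengthenings are false. There is a three-well potential with exactly two minimizers between two of its wells, all of whose connecting orbits are minimizing. There is a double-well potential with exactly two heteroclinics, both of them nondegenerate global minimizers.
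\end{abstract}

\section{Introduction}

We consider the autonomous system
\begin{equation}\label{eq}
D_t\Fq'=\nabla V(\Fq),\qquad \Fq:\R\to M .
\end{equation}
Here $M$ is a connected, properly embedded smooth submanifold of some $\R^N$, without boundary and of dimension $k\ge2$, and $D_t$ is the covariant derivative. This includes $M=\R^k$ and, by Nash's theorem, all compact connected Riemannian manifolds. The potential satisfies:
\begin{enumerate}
\item[(A1)] $V\in C^\infty(M)$, $V\ge0$, and the set of \emph{wells} $\Sigma:=V^{-1}(0)$ is finite.
\item[(A2)] $V$ is bounded below by a positive constant outside a compact set.
\item[(A3)] For $\sigma\in\Sigma$, the Hessian $D^2V(\sigma)$ is positive definite. Its least eigenvalue is denoted $\lambda_\sigma^2$, with $\lambda_\sigma>0$.
\end{enumerate}
A \emph{connecting orbit} is a nonconstant solution of \eqref{eq} which converges to wells as $t\to\pm\infty$. It is \emph{homoclinic} if the two limits coincide and \emph{heteroclinic} otherwise. Connecting orbits are critical points of
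\[
E(v):=\int_\R e(v)\,dt,\qquad e(v):=\tfrac12|v'|^2+V(v),
\]
in the spaces $X(\sigma,\sigma')$ of finite energy curves $v\in H^1_{\rm loc}(\R,M)$ going from $\sigma$ to $\sigma'$. We call a connecting orbit \emph{minimizing} if it is a global minimizer in its space. A homoclinic is never minimizing.

Fix two distinct wells $\sigma^-,\sigma^+$ and let $\Fm$ be the infimum of $E$ on $X(\sigma^-,\sigma^+)$. Let $F$ be the set of minimizers modulo translations, with the quotient of the topology of locally uniform convergence. Let
\[
\CT:=\{\sigma^-,\sigma^+\}\cup\bigcup_{\Fq\in F}\Fq(\R)\subset M .
\]
If there are only two wells, $F$ is nonempty and compact, and $\CT$ is homeomorphic to its suspension (Lemma \ref{L-F}).

\subsection{Goal of the paper and statement of the main results}

Potentials with several minimizing heteroclinics produce genuinely two-dimensional solutions of Allen--Cahn systems, see \cite{ABG,Alessio,Schatzman} and the recent paper \cite{BLO}. By analogy with the three critical points theorem \cite{PS}, one expects that they also produce a further solution of \eqref{eq}. The difficulty is that Palais--Smale sequences split into chains of connecting orbits \cite{Rab}, and a chain may consist only of minimizers, run back and forth. Mountain pass solutions for time-periodic potentials were obtained by Bisgard \cite{Bisgard} and by Montecchiari and Rabinowitz \cite{MR}.

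The autonomous problem was studied by Oliver-Bonafoux \cite{OB}, for $C^2$ potentials on $\R^k$ such that
\begin{equation}\label{coercive}
\langle\nabla V(u),u\rangle\ge\alpha_0|u|^2\quad\text{for some $\alpha_0>0$ and all large $|u|$.}
\end{equation}
If $F$ is disconnected, there is a mountain pass level $\Fc>\Fm$. Theorem 1 of \cite{OB} gives a non-minimizing orbit, heteroclinic or homoclinic, under two further hypotheses. The first is $\Fc<\Fm^\star$, where $\Fm^\star$ is the least cost of going from $\sigma^-$ to $\sigma^+$ through a third well. The second concerns almost optimal mountain pass paths, and it is verified there only when
\begin{equation}\label{nonres}
\Fc\notin\{3\Fm,5\Fm,7\Fm,\dots\}.
\end{equation}
This leaves three questions. Is a condition on the level needed? Is a condition on the other wells needed? Can the new orbit be taken heteroclinic? We answer the last two. We answer the first under two assumptions on the minimizers, by a theorem which also shows that disconnectedness of $F$ is only one instance of a general topological criterion.

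\subsubsection{The existence theorem}

\begin{enumerate}
\item[(A4)] Every $\Fq\in F$ decays at the slowest rate: $\liminf_{t\to\pm\infty}e^{\lambda_{\sigma^\pm}|t|}\dist(\Fq(t),\sigma^\pm)>0$.
\item[(A5)] $F$ is locally contractible.
\end{enumerate}
Assumption (A4) is automatic if the wells are \emph{isotropic}, that is, if $D^2V(\sigma^\pm)$ are multiples of the identity. Assumption (A5) is automatic if $F$ is finite, or if $M$ and $V$ are real analytic (Section \ref{S-asu}). We do not assume that the minimizers are isolated or nondegenerate.

\begin{theorem}\label{T-main}
Assume (A1)--(A5) and $\Sigma=\{\sigma^-,\sigma^+\}$. Then either \eqref{eq} has a non-minimizing connecting orbit, or $\CT$ is a deformation retract of $M$.
\end{theorem}

\begin{corollary}\label{C-main}
Under the same assumptions, there is a non-minimizing connecting orbit in each of the following cases:
\begin{enumerate}
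\item $M=\R^k$ and $\widetilde H_j(F;\Z)\ne0$ for some $j\ge0$. If $F$ is disconnected and $\Fc$ is the mountain pass level between two minimizers in different components, the orbit can be found with energy less than $\Fc+2\Fm$.
\item $M$ is compact and $\CT\neq M$. This holds for every such $V$ if $M$ is compact and not homeomorphic to a sphere.
\item $M$ does not have the homotopy type of a suspension.
\end{enumerate}
\end{corollary}

The exception in item 2 does occur: take the round sphere and a potential which depends only on the latitude and vanishes at the poles.

\subsubsection{The counterexamples}

We call a heteroclinic $\Fq$ \emph{nondegenerate} if the $H^1$ solutions of the linearized equation are the multiples of $\Fq'$. Orbits are counted modulo translations. The next result shows that Theorem \ref{T-main} fails with three wells, even under the usual strict triangle inequality $\Fm<\Fm^\star$.

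\begin{theorem}\label{T-three}
For every $k\ge2$ there is a potential on $\R^k$ with three wells, satisfying (A1)--(A5), \eqref{coercive} and $\Fm<\Fm^\star$, such that $F$ consists of exactly two nondegenerate orbits and every connecting orbit is minimizing.
\end{theorem}

With two wells, the orbit given by Theorem \ref{T-main} cannot in general be taken heteroclinic. Set $\Fs(u):=(-u_1,u_2,\dots,u_k)$ and call a curve \emph{symmetric} if $\Fs(v(t))=v(-t)$.

\begin{theorem}\label{T-two}
Let $k\ge2$. Each of the following occurs for some double-well potential on $\R^k$ satisfying (A1)--(A5) and \eqref{coercive}.
\begin{enumerate}
\item There are exactly two heteroclinics from $\sigma^-$ to $\sigma^+$. Both are minimizing and nondegenerate.
\item $V\circ\Fs=V$, $\sigma^\pm=(\pm1,0,\dots,0)$, and there are exactly two symmetric heteroclinics from $\sigma^-$ to $\sigma^+$. They form the set $F$, and the mountain pass level between them among symmetric curves satisfies $\Fc_\sym<3\Fm$.
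\end{enumerate}
\end{theorem}

\begin{remark}
In the symmetric case, Theorem 2 of \cite{OB} gives a third symmetric heteroclinic or a pair of homoclinics. Item 2 shows that the second alternative cannot be dropped. Theorem 3 of \cite{OB} gives a third symmetric heteroclinic under an extra hypothesis (the existence of a set $K_\sym$), which therefore fails for our potential. Since $\Fc_\sym<3\Fm$, Lemma 3.2 of \cite{OB}, which derives that hypothesis from the symmetric analogue of \eqref{nonres}, does not hold as stated. The three theorems of \cite{OB} are not affected.
\end{remark}

Section \ref{S-proofs} contains the proofs. Section \ref{S-asu} discusses (A4) and (A5), which we have not been able to remove.

\section{Proofs of the results}\label{S-proofs}

After an outline in subsection \ref{SS-scheme}, we prove Theorem \ref{T-main} in subsections \ref{SS-prelim}--\ref{SS-main}, where its hypotheses are in force. The examples are built in subsection \ref{SS-examples}.

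\subsection{Scheme of the proofs and comparison with the previous literature}\label{SS-scheme}

We use the Jacobi length $L=\int\sqrt{2V(v)}\,|v'|$ and its distance $d$, as in \cite{MS,ZS}. Unlike \cite{Bisgard,OB}, we do not work in a single space $X(\sigma,\sigma')$. We consider the space $Y$ of paths which start anywhere on $\CT$ and end at $\sigma^+$. It is a model for the homotopy fiber of $\CT\subset M$, so we must contract the spheres in $Y$.

There are two natural functions on $Y$, namely $\Phi_\pm(v)=d(\sigma^\pm,v(0))+L(v)$. Suppose that all connecting orbits are minimizing. Then the gradient flow lowers the maximum of $\Phi_+$ on a compact family to just above an even multiple of $\Fm$, and that of $\Phi_-$ to just above an odd multiple. When it stops, near $n\Fm$ say, the paths at the top level begin almost like a minimizer. We slide their initial points a little along $\CT$. This brings the \emph{other} function strictly below $(n+1)\Fm$. By parity, the flow for that function continues down to $(n-1)\Fm$. Alternating between the two functions, we reach level zero. Thus chains of minimizers are not excluded, as they are by \eqref{nonres}. They are unwound one orbit at a time.

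Some ingredients are known. The role of the leading asymptotic directions in the interaction of orbits at a hyperbolic equilibrium appears in \cite{BB,BR}. Inserting a path followed by its reverse is a standard device in length estimates for geodesics \cite{NR}. Proposition \ref{P-deform} adapts the usual quantitative deformation lemma \cite{Willem}. Theorem \ref{T-main} may also be compared with Bott's theorem on spaces of minimal geodesics \cite[\S22]{Milnor}. That theorem requires the other critical points to have large index, whereas chains of minimizers can be local minima.

For the examples, we first construct the Jacobi metric and then recover $V$ by uniformization. The metrics are mostly flat, with cone points at the wells, like those of the potentials $|f'(z)|^2$ studied in \cite{ABC}.

\subsection{Preliminary results}\label{SS-prelim}

By (A1) and (A2), $d$ induces the topology of $M$ and its closed balls are compact. Away from $\Sigma$, the geodesics of $d$ are the reparametrized solutions of \eqref{eq} with $|\Fq'|^2=2V(\Fq)$ (Maupertuis' principle).

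Let $\CP$ be the space of paths $u:[0,L(u)]\to M$ parametrized by $d$-arclength and extended by a constant for $s\ge L(u)$. Convergence in $\CP$ means uniform convergence together with convergence of lengths. We write $u\cdot w$ for concatenation, and $u[s,s']$ for the arc of $u$ from $u(s)$ to $u(s')$, run backwards if $s'<s$. These operations are continuous. Let $\CP_\sigma\subset\CP$ be the set of paths from $\sigma$ to $\sigma^+$.

Arclength parametrization defines $\Pi:X(\sigma,\sigma')\to\CP$. We have $L\circ\Pi\le E$, with equality on connecting orbits. Since $\sqrt V$ is locally Lipschitz, the Cauchy--Schwarz inequality shows that $v\mapsto\sqrt{2V(v)}\,|v'|$ is Lipschitz from $H^1$ to $L^1$ on each sublevel set of $E$. Hence, on each such set,
\begin{equation}\label{Pi-lip}
|L(\Pi v)-L(\Pi\tilde v)|+\sup_s d(\Pi v(s),\Pi\tilde v(s))\le C\|v-\tilde v\|_{H^1}.
\end{equation}

\begin{lemma}\label{L-local}
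There is $\rho\in(0,\Fm/4)$ such that, for each well $\sigma$, the function $S=S_\sigma:=d(\sigma,\cdot)$ is smooth on $B_\sigma:=\{S<2\rho\}$. For $x\in B_\sigma$ there is a unique shortest path $\eta_x\in\CP$ from $\sigma$ to $x$. It depends continuously on $x$ and is, up to orientation, the trajectory of $x$ under the flow $\varphi_t$ of $-\nabla S$. In normal coordinates at $\sigma$, with $\lambda=\lambda_\sigma$,
\begin{equation}\label{contraction}
|\varphi_t(x)-\varphi_t(y)|\le Ce^{-\lambda t}|x-y|\qquad(x,y\in B_\sigma,\ t\ge0),
\end{equation}
and $e^{\lambda t}\varphi_t$ converges uniformly on $B_\sigma$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
The local unstable manifold of the hyperbolic equilibrium $(\sigma,0)$ is Lagrangian and is a graph over $M$. So it is the graph of $\nabla S$ for a smooth $S$ with $S(\sigma)=0$, $|\nabla S|^2=2V$ and $D^2S(\sigma)=\Lambda:=D^2V(\sigma)^{1/2}$. Along any path near $\sigma$ the increase of $S$ is at most the length, with equality only along gradient lines. This gives the statements on shortest paths for small $\rho$.

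In coordinates, $-\nabla S(x)=-\Lambda x+R(x)$ with $R(0)=0$ and $|DR(x)|\le C|x|$. For small $\rho$ we first get $|\varphi_t(x)|\le Ce^{-\lambda t/2}$, and then \eqref{contraction} by Gronwall's lemma. Hence $R(\varphi_t(x))=O(e^{-2\lambda t})$, and the last statement follows from the variation of constants formula.
\end{proof}

From now on we identify $F$, through $\Pi$, with a set of paths $q:[0,\Fm]\to M$. Whenever a well $\sigma$ has been singled out, we orient these paths so that $q(0)=\sigma$, and we set
\[
F_\sigma:=\{q(\rho):q\in F\},\qquad \delta_\sigma(u):=d(u(\rho),F_\sigma)\quad\text{for }u\in\CP_\sigma .
\]

\begin{lemma}\label{L-F}
The set $F$ is nonempty and compact, and $(q,s)\mapsto q(s)$ induces a homeomorphism from the suspension of $F$ onto $\CT$. In particular $q\mapsto q(\rho)$ is a homeomorphism onto $F_\sigma$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the shortest paths between the wells form a nonempty compact set. They meet $\Sigma$ only at their ends, so they are heteroclinics. Since $L\circ\Pi\le E$, we have $\Fm=d(\sigma^-,\sigma^+)$ and this set is $F$. Note that $d(\sigma,q(s))=s$. If $q(s)=\tilde q(s)$ with $0<s<\Fm$, then $q[0,s]\cdot\tilde q[s,\Fm]$ is a shortest path. It has no corner, so $q=\tilde q$.
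\end{proof}

The space $X(\sigma,\sigma')$ is a closed submanifold of an affine space modelled on $H^1(\R,\R^N)$. It is therefore complete. Since $E$ is smooth and nonnegative, its negative gradient flow exists for all positive times. For $M=\R^k$ the next lemma is contained in \cite[Proposition 3.10]{Rab} and \cite[Proposition 2.1]{OB}. We include the argument for a general $M$.

\begin{lemma}\label{L-PS}
Let $(v_j)$ be a Palais--Smale sequence in $X(\sigma,\sigma^+)$ at a level $c>0$. Along a subsequence, there are connecting orbits $\Fq^1,\dots,\Fq^l$ forming a chain from $\sigma$ to $\sigma^+$, with $c=\sum_iE(\Fq^i)$. If $\Fq^1$ is minimizing, then $\delta_\sigma(\Pi v_j)\to0$.
\end{lemma}

\begin{proof}
The $v_j$ stay in a compact set and are equicontinuous. After any translations, a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$ to a finite energy curve $\Fq$. Test $dE(v_j)$ with the tangential part of $\zeta(v_j-\Fq)$, where $\zeta$ is a cut-off function. This gives $\int\zeta\,v_j'\cdot(v_j'-\Fq')\to0$. So the convergence is strong in $H^1_{\rm loc}$, and $\Fq$ solves \eqref{eq}.

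Fix small disjoint balls around the wells. Any unit interval on which $v_j$ is not contained in these balls carries a definite amount of energy. So the times at which $v_j$ is outside the balls are covered by a bounded number of unit intervals. Along a subsequence they form clusters of bounded diameter around times $\tau_j^1<\dots<\tau_j^l$ whose mutual distances diverge, and $v_j(\cdot+\tau^i_j)$ converges to a connecting orbit $\Fq^i$.

On each interval between, before or after the clusters, $v_j$ stays in one ball. Hence the $\Fq^i$ form a chain. Let $h$ be half the squared Riemannian distance to the center of that ball. Test $dE(v_j)$ with $\zeta\nabla h(v_j)$, where $\zeta$ is supported in the interval, vanishes within distance $T$ of the $\tau^i_j$ and equals $1$ beyond distance $T+1$. By (A3),
\[
\int\zeta\, e(v_j)\le C\int|\zeta'|\,e(v_j)+o(1).
\]
The right side tends to $0$ as $j\to\infty$ and then $T\to\infty$. This proves the energy identity. It also shows that the length of $v_j$ on $(-\infty,\tau_j^1+t]$ tends to that of $\Fq^1$ on $(-\infty,t]$, for every $t$. If $\Fq^1$ is minimizing, it follows that $\Pi v_j(\rho)\to\Pi\Fq^1(\rho)\in F_\sigma$.
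\end{proof}

The last lemma lets us pass from length to energy. Below, $K$ always denotes a compact metric space, and all maps are continuous.

\begin{lemma}\label{L-transfer}
Let $f:K\to\CP_\sigma$ and $\eps>0$. There are a map $g:K\to X(\sigma,\sigma^+)$ and a homotopy $f_t$ in $\CP_\sigma$ from $f$ to $\Pi\circ g$ such that $E(g(z))$ and $L(f_t(z))$ are at most $L(f(z))+\eps$. If $f(z)=q\cdot w$ with $q\in F$, then $\delta_\sigma(f_t(z))\le\eps$ for all $t$.
\end{lemma}

\begin{proof}
Let $[x,y]$ be the Riemannian geodesic segment between nearby points of a fixed compact set. Then $L([x,y])\le C_0\,d(x,y)$, because near a well both sides are comparable to $\max(|x|,|y|)\,|x-y|$. Outside any neighborhood of $\Sigma$, the ratio $L([x,y])/d(x,y)$ tends uniformly to $1$ as $d(x,y)\to0$.

A path $u\in\CP$ has unit speed almost everywhere, so $\{s\le L(u):u(s)\in\Sigma\}$ is a null set. The measure of $\{s\le L(u):d(u(s),\Sigma)\le\theta\}$ is upper semicontinuous in $u$ and decreases to $0$ with $\theta$. By Dini's theorem it does so uniformly on $f(K)$.

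Divide each $u=f(z)$ into the same large number of arcs of equal length. Let $f_t(z)$ be obtained by replacing $u[0,tL(u)]$ with the broken geodesic through the division points on it and through $u(tL(u))$. By the two previous paragraphs, the sum of the length increases over the arcs is as small as we wish, uniformly in $z$ and $t$.

If $u=q\cdot w$, take a division point $q(s)$ with $s$ close to $\rho$. The length of $f_t(z)$ up to that point is at least $s$ and only slightly larger. So $f_t(z)(\rho)$ is close to $q(\rho)$.

Finally, let $g(z)$ run through $f_1(z)$ with speed $\sqrt{2(V+h)}$, starting at time $0$, and be constant before and after. Its energy is at most $\int\sqrt{2(V+h)}\,|g(z)'|$, which tends uniformly to $L(f_1(z))$ as the constant $h>0$ tends to $0$.
\end{proof}

\subsection{Two deformation results}\label{SS-deform}

The first deformation moves the initial point of a path along $\CT$ without any increase of length. We write $r^+=\max(r,0)$.

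\begin{proposition}\label{P-slide}
There is $\kappa\in(0,\rho/2)$ with the following property. For each well $\sigma$, on the open set $U_\sigma:=\{u\in\CP_\sigma:\delta_\sigma(u)<2\kappa\}$ there are continuous maps $u\mapsto q_u\in F$ and $(r,u)\mapsto G_r(u)\in\CP$, $r\in[-\rho,\rho]$, such that:
\begin{enumerate}[(i)]
\item $G_{-\rho}(u)=u$, and $G_r(u)$ goes from $q_u(r^+)$ to $\sigma^+$.
\item $L(G_r(u))\le L(u)$.
\item If $u=q\cdot w$ with $q\in F$, then $G_r(u)=q[r^+,\Fm]\cdot w$.
\end{enumerate}
\end{proposition}

\begin{proof}
A compact, locally contractible subset of a Euclidean space is a neighborhood retract \cite[Theorem A.7]{Hatcher}. So by (A5) there is a retraction $\pi$ of a neighborhood of $F_\sigma$ onto $F_\sigma$. Let $u\in U_\sigma$, with $\kappa$ small. Then $L(u)>\rho$, since $d(\sigma^+,F_\sigma)\ge\rho$. Put $x:=u(\rho)$ and $y:=\pi(x)$, and define $q_u$ by $q_u(\rho)=y$. Note that $S(x)\le\rho$, and that $|x-y|$ is uniformly small with $\kappa$.

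For $r\le0$ we straighten the beginning of $u$:
\[
G_r(u):=\eta_{u(\rho+r)}\cdot u[\rho+r,L(u)] .
\]
This does not increase the length, and $G_0(u)=\eta_x\cdot u[\rho,L(u)]$.

For $r>0$, let $t\ge0$ be the time at which $\varphi_t(y)=q_u(r)$. Let $\ell$ be the coordinate segment from $\varphi_t(y)$ to $\varphi_t(x)$, and set
\[
G_r(u):=\ell\cdot\eta_x[S(\varphi_t(x)),S(x)]\cdot u[\rho,L(u)].
\]
By (A4), the uniform limit of $e^{\lambda t}\varphi_t$ does not vanish on the compact set $F_\sigma$. Together with \eqref{contraction}, this gives constants $c,C>0$, independent of $u$ and $t$, such that
\[
r=S(\varphi_t(y))\ge c\,e^{-2\lambda t},\qquad L(\ell)\le Ce^{-2\lambda t}|x-y| .
\]
Hence $L(\ell)\le r/2$ if $\kappa$ is small. It follows that $r/2\le S(\varphi_t(x))\le 3r/2$, which gives continuity at $r=0$. Moreover,
\[
L(G_r(u))=L(u)+\big(L(\ell)-S(\varphi_t(x))\big)+\big(S(x)-\rho\big)\le L(u).
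\]
If $u=q\cdot w$, then $x=y$ and $\eta_x=q[0,\rho]$, which gives (iii).
\end{proof}

For $n\ge0$, let $\sigma_n:=\sigma^+$ if $n$ is even and $\sigma_n:=\sigma^-$ if $n$ is odd. Set
\[
A_n:=\{u\in\CP_{\sigma_n}:L(u)<(n+2)\Fm\},\qquad
W_n:=\{u\in\CP_{\sigma_n}:L(u)<n\Fm\}\cup U_{\sigma_n},
\]
and consider the condition
\begin{equation}\label{allmin}
\text{every connecting orbit with energy less than $(n+2)\Fm$ is minimizing.}
\end{equation}

\begin{proposition}\label{P-deform}
Assume \eqref{allmin}. For every sufficiently small $\gamma>0$ and every $f:K\to A_n$, there is a homotopy $f_t:K\to A_n$, $t\in[0,1]$, with $f_0=f$ and $L(f_1)<n\Fm+2\gamma$. If $n\ge1$, it can be chosen so that moreover:
\begin{enumerate}[(i)]
\item $f_1(K)\subset W_n$.
\item If $f(z)=q\cdot w$ with $q\in F$ and $L(f(z))<n\Fm+\gamma$, then $f_t(z)\in W_n$ and $L(f_t(z))<n\Fm+2\gamma$ for all $t$.
\end{enumerate}
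\end{proposition}

\begin{proof}
Apply Lemma \ref{L-transfer} with $\eps<\min(\gamma,\kappa)$, so small that $c_1:=\max_KL(f)+\eps<(n+2)\Fm$. Then let $g$ evolve by the negative gradient flow of $E$, and apply $\Pi$. This defines the homotopy, once the final time is chosen.

A chain of heteroclinics from $\sigma_n$ to $\sigma^+$ has a number of elements with the parity of $n$. By Lemma \ref{L-PS} and \eqref{allmin}, $\|\nabla E\|$ is therefore bounded away from $0$ on $\{n\Fm+\gamma\le E\le c_1\}$. So after a finite time all trajectories satisfy $E<n\Fm+2\gamma$.

Let now $n\ge1$ and $\delta:=\delta_{\sigma_n}\circ\Pi$. By Lemma \ref{L-PS} again, there is $\mu>0$, independent of $\gamma$ and $f$, such that
\[
\|\nabla E\|\ge\mu\quad\text{on}\quad Z:=\{n\Fm\le E\le(n+1)\Fm,\ \delta\ge\kappa\}.
\]
By \eqref{Pi-lip}, a trajectory satisfies $|\dot\delta|\le C\|\nabla E\|\le-(C/\mu)\dot E$ almost everywhere while it is in $Z$. Take $2\gamma<\min(\Fm,\kappa\mu/C)$. Then a trajectory which at some time has $E<n\Fm+2\gamma$ and $\delta\le\kappa$ keeps $\delta<2\kappa$ as long as $E\ge n\Fm$. Since $L\circ\Pi\le E$, its image under $\Pi$ stays in $W_n$ from that time on. This proves (ii).

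Once $E<n\Fm+2\gamma$, no trajectory can remain in $Z$ for a time $2\gamma/\mu^2$. Flowing for this additional time gives (i).
\end{proof}

\subsection{The proof of Theorem \ref{T-main}}\label{SS-main}

Let $Y$ be the set of paths in $\CP$ which start on $\CT$ and end at $\sigma^+$, and let
\[
Y_n:=\{v\in Y: d(\sigma_n,v(0))+L(v)<(n+2)\Fm\}.
\]
Since $d(\sigma^-,\cdot)+d(\sigma^+,\cdot)=\Fm$ on $\CT$, we have for $n\geq1$
\begin{equation}\label{Yprev}
Y_{n-1}=\{v\in Y:L(v)-d(\sigma_n,v(0))<n\Fm\}.
\end{equation}

\begin{proposition}\label{P-descent}
Assume \eqref{allmin}. Then every $f:K\to Y_n$ is homotopic in $Y$ to the constant map whose value is the trivial path at $\sigma^+$.
\end{proposition}

\begin{proof}
Orient the elements of $F$ from $\sigma:=\sigma_n$. Write the initial point of $f(z)$ as $q_z(s)$, where $s=s(z):=d(\sigma,f(z)(0))$. By Lemma \ref{L-F}, $q_z\in F$ is well defined and continuous where $0<s<\Fm$. The functions $s$ and $q_z$ will always refer to the original map, although we keep writing $f$ after each homotopy. The arcs of $q_z$ used below shrink to a point as $s$ tends to $0$ or $\Fm$, so all the maps are continuous on $K$.

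Let first $n=0$. Then $s<\Fm$, because $s\le L(f(z))$. Moving the initial point back along $q_z$ deforms $f(z)$ into $q_z[0,s]\cdot f(z)\in A_0$. By Proposition \ref{P-deform} we may then assume that all lengths are less than $\rho$. The homotopy $u\mapsto\eta_{u(tL(u))}\cdot u[tL(u),L(u)]$ ends at the trivial path.

Let now $n\ge1$. By induction it suffices to deform $f$ into $Y_{n-1}$. Fix $\gamma<\rho/2$ small enough for Proposition \ref{P-deform} at the indices $n$ and $n-1$. Choose $\eps\in(0,\Fm/10)$ with
\begin{equation}\label{room}
s+L(f)<(n+2)\Fm-10\eps\quad\text{on }K .
\end{equation}
Put $s_i:=\Fm-(5-i)\eps$ for $0\le i\le4$. For $1\le i\le 4$, let $\chi_i:K\to[0,1]$ be continuous, equal to $0$ on $\{s\le s_{i-1}\}$ and to $1$ on $\{s\ge s_i\}$.

\smallskip
\textbf{Step 1}. Lowering the paths which start near $\sigma_{n-1}$.
Replace $f(z)$ by $q_z[s,\tau]\cdot q_z[\tau,s]\cdot f(z)$, with $\tau$ increasing from $s$ to $s+\chi_1(\Fm-s)$. This adds at most $10\eps$ to the length. On $\{s\ge s_1\}$ the new path is
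\[
q_z[s,\Fm]\cdot w_z,\qquad\text{where } w_z:=q_z[\Fm,s]\cdot f(z).
\]
By \eqref{room}, $L(w_z)<(n+1)\Fm+2(\Fm-s)-10\eps$, so $w_z\in A_{n-1}$. Apply Proposition \ref{P-deform}, with $n-1$ and $\gamma/2$, to $w$ on $\{s\ge s_1\}$, and stop the homotopy at time $\chi_2(z)$. We still have $w_z\in A_{n-1}$, and now
\begin{equation}\label{w-low}
L(w_z)<(n-1)\Fm+\gamma\quad\text{on }\{s\ge s_2\}.
\end{equation}

Next move the initial point along $q_z$ from $q_z(s)$ to $q_z(\chi_4\Fm)$. On $K':=\{s\le s_3\}$ this prepends $q_z[0,s]$. On $\{s\ge s_1\}$ it only lengthens or shortens the initial arc $q_z[s,\Fm]$, and it gives
\begin{equation}\label{normal}
f(z)=q_z[\chi_4\Fm,\Fm]\cdot w_z .
\end{equation}
Now $f(K')\subset A_n$. This follows from \eqref{room} where $s\le s_1$, and from \eqref{normal} where $s_1\le s\le s_3$.

\smallskip
\textbf{Step 2}. Lowering the paths which start at $\sigma_n$.
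Apply Proposition \ref{P-deform} to $f$ on $K'$, and stop the homotopy at time $1-\chi_3(z)$. Nothing moves on $\{s=s_3\}$, and we leave $f$ unchanged on $\{s\ge s_3\}$. Where $s\le s_2$ the homotopy is run to its end. Where $s_2\le s\le s_3$, item (ii) of the proposition applies, by \eqref{w-low} and \eqref{normal}. Hence
\[
f(z)\in W_n\quad\text{and}\quad L(f(z))<n\Fm+2\gamma\qquad\text{for all }z\in K'.
\]

\textbf{Step 3}. Sliding.
The compact set
\[
K'':=\{z\in K':L(f(z))\ge n\Fm\}\cup\{s=s_3\}
\]
is contained in $K'\cap f^{-1}(U_\sigma)$, which is open in $K'$. Let $\zeta:K'\to[0,1]$ be continuous, supported in this open set and equal to $1$ on $K''$. For $t\in[0,1]$ define
\[
f_t(z):=
\begin{cases}
G_{(2t\zeta(z)-1)\rho}(f(z))&\text{if } s\le s_3,\\[2pt]
q_z\big[\max\{\chi_4\Fm,(2t-1)\rho\},\Fm\big]\cdot w_z&\text{if } s\ge s_3,
\end{cases}
\]
where the first line means $f(z)$ if $\zeta(z)=0$. The two lines agree on $\{s=s_3\}$ by Proposition \ref{P-slide}(iii). So $f_t$ is a homotopy in $Y$ starting from $f$.

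If $z\in K'\setminus K''$, then $L(f_1(z))<n\Fm$ by Proposition \ref{P-slide}(ii). For every other $z$, we have $L(f_1(z))<n\Fm+2\gamma$ and $d(\sigma,f_1(z)(0))\ge\rho>2\gamma$. By \eqref{Yprev}, $f_1(K)\subset Y_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main} completed]
Suppose that all connecting orbits are minimizing. The homotopy fiber of $\CT\subset M$ is the space of continuous paths from $\CT$ to $\sigma^+$. Any map from a sphere $\mathbb S^j$, $j\ge0$, into this space is homotopic to a family of broken geodesics with the same endpoints. After reparametrization it comes from a map into some $Y_n$, which is null-homotopic by Proposition \ref{P-descent}. So the fiber is weakly contractible, and the inclusion is a weak homotopy equivalence.

By (A5) and Lemma \ref{L-F}, $\CT$ is compact and locally contractible, hence an absolute neighborhood retract, as is $M$. The inclusion is then a homotopy equivalence and a cofibration. Therefore $\CT$ is a deformation retract of $M$.
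\end{proof}

\begin{proof}[Proof of Corollary \ref{C-main}]
Item 3 is immediate. So is the first part of item 1, since $\widetilde H_j(F)\cong\widetilde H_{j+1}(\CT)$.

For the energy bound, let $n$ be the odd integer with $n\Fm\le\Fc<(n+2)\Fm$. Join the two minimizers $q_0,q_1$ by a path in $\{E<(n+2)\Fm\}$. Its image under $\Pi$, together with the two families $q_i[s,\Fm]$, $0\le s\le\Fm$, is a loop in $Y_n$. The initial points run once around $q_0\cup q_1$. This loop is essential in $\CT$, because $q_0$ and $q_1$ lie in different components of $F$. By Proposition \ref{P-descent}, \eqref{allmin} fails, and $(n+2)\Fm\le\Fc+2\Fm$.

For item 2, if $\CT$ misses a point $p$, then $H_k(\CT;\Z_2)\to H_k(M;\Z_2)=\Z_2$ factors through $H_k(M\setminus\{p\};\Z_2)=0$. So $\CT$ is not a deformation retract. If $\CT=M$, then $F_\sigma=\{S=\rho\}$ is a $(k-1)$-sphere and $M$ is its suspension.
\end{proof}

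\subsection{The proofs of Theorems \ref{T-three} and \ref{T-two}}\label{SS-examples}

A \emph{model surface} is a surface $\CS$ homeomorphic to the plane, with a finite subset $\Sigma$ and a smooth Riemannian metric on $\CS\setminus\Sigma$, subject to two conditions. Near each point of $\Sigma$, it is isometric to a neighborhood of the vertex of a flat cone of angle $4\pi$. Its end is isometric to the end of a flat cone of some angle $\Theta>2\pi$. A \emph{connection} is a geodesic arc of $\CS\setminus\Sigma$ with both ends in $\Sigma$.

Note that an end made of finitely many Euclidean sectors and half-planes, glued cyclically along half-lines with total angle $\Theta\notin2\pi\Z$, is the end of a cone of angle $\Theta$. Indeed, its holonomy is a nontrivial rotation, whose center serves as the vertex.

\begin{lemma}\label{L-realize}
Let $\CS$ be a model surface and $k\ge2$. There is a potential on $\R^k$ satisfying (A1)--(A4) and \eqref{coercive}, whose wells correspond to $\Sigma$ and whose connecting orbits correspond to the oriented connections, with energy equal to length. Shortest paths give minimizing orbits, and connections along which $\CS$ is flat give nondegenerate orbits. If an orientation-reversing isometric involution of $\CS$ exchanges $\sigma^-$ and $\sigma^+$, we may take it to be $\Fs$, with $V\circ\Fs=V$ and $\sigma^\pm=(\pm1,0,\dots,0)$.
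\end{lemma}

\begin{proof}
A cone of angle $\Theta$ has the metric $|\zeta|^{\Theta/\pi-2}|d\zeta|^2$ in a complex coordinate $\zeta$. So the conformal structure extends over $\Sigma$ and over the point at infinity. By uniformization there is a global coordinate $z\in\mathbb C$ in which the metric is $2V_0(z)|dz|^2$. Moreover,
\[
2V_0=|z-\sigma|^2|h_\sigma(z)|^2\ \text{ near }\sigma\in\Sigma,\qquad
2V_0=|z|^{\Theta/\pi-2}|h_\infty(1/z)|^2\ \text{ near infinity},
\]
with $h_\sigma,h_\infty$ holomorphic and nonvanishing near $\sigma$ and $0$ respectively. Thus $V_0$ is smooth, its wells are nondegenerate and isotropic, and $\langle\nabla V_0(z),z\rangle>0$ for $|z|\ge R$, where $R$ may be taken as large as we wish.

Let $V$ be the sum of $V_0$ and a smooth nondecreasing function of $|z|$ which vanishes for $|z|\le R$ and equals $|z|^2$ for large $|z|$. For either potential, $(|\Fq|^2)''>0$ where $|\Fq|\ge R$. So both have the same connecting orbits, all contained in $\{|z|<R\}$. By Maupertuis' principle these are the connections. Assumption (A4) follows from Lemma \ref{L-iso}.

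Near an interior point of a flat connection, the unstable and stable manifolds are the graphs of $dr_-$ and $-dr_+$, where $r_\pm$ are the Euclidean distances to the two ends in a flat chart. The Hessian of $r_-+r_+$ has rank one there. So the two tangent spaces meet only in the direction of the flow, which is nondegeneracy.

An involution as in the statement is antiholomorphic, hence a Euclidean reflection of $\mathbb C$. We normalize it by an affine change of $z$ before modifying $V_0$. Finally, for $k\ge3$ we add $\frac12\lambda^2(u_3^2+\dots+u_k^2)$ with $\lambda$ large. The new components vanish on all bounded solutions, and all the stated properties persist.
\end{proof}

\subsubsection{The proof of Theorem \ref{T-three}}

The idea is to put the third well on top of the mountain pass, and to join it to each of the other wells by a wide fan of minimizers.

\smallskip
\textbf{Step 1}. The surface.
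Let $\eps>0$ be small and $\alpha:=\pi/3+\eps$. Choose a smooth, even, $2\pi$-periodic function $\chi$ with values in $[0,1]$ such that
\[
\chi=0\text{ on }[-\pi/3,\pi/3],\qquad\chi<1\text{ on }(-\alpha,\alpha),\qquad\chi=1\text{ on }[\alpha,2\pi-\alpha].
\]
Choose a smooth concave function $\phi$ on $[0,1]$ with $\phi(r)=r$ near $0$ and $\phi(r)=\eps(1-r)$ for $r\ge2\eps$. On $(0,1)\times\R/4\pi\Z$ consider the metric
\[
dr^2+J^2d\theta^2,\qquad J(r,\theta):=(1-\chi(\theta))\,r+\chi(\theta)\,\phi(r).
\]
We have $-\eps\le\partial_rJ\le1$, and $\partial_rJ=1$ where $\chi=0$. The meridians $\theta=\text{const}$ are geodesics. At $r=0$ we add a cone point $\sigma^0$ of angle $4\pi$.

Call \emph{lunes} the two regions where $\chi=1$, and \emph{wedges} the two regions between them. All the meridians of a lune end at a single point when $r=1$, and near that point the lune is a Euclidean sector of angle $O(\eps)$. These two points are $\sigma^-$ and $\sigma^+$.

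The two wedges are isometric, so consider the one given by $|\theta|<\alpha$. Put
\[
\omega(\theta):=\int_0^\theta(1-\chi-\eps\chi),\qquad p(\theta):=1+i\int_0^\theta(1-\chi)e^{i\omega},\qquad \Psi(r,\theta):=p(\theta)-(1-r)e^{i\omega(\theta)} .
\]
For $r\ge2\eps$ we have $\partial_r\Psi=e^{i\omega}$ and $\partial_\theta\Psi=iJe^{i\omega}$. So $\Psi$ is a local isometry into $\mathbb C$ there. Also $\omega=\theta+O(\eps)$ and $\Psi=re^{i\theta}+O(\eps)$. The function $\operatorname{Re}p$ is even, and strictly decreasing on $[0,\alpha]$. Hence the vertical segment from $p(-\alpha)$ to $p(\alpha)$ is the image of the graph
\[
r=r_1(\theta):=1-\frac{\operatorname{Re}(p(\theta)-p(\alpha))}{\cos\omega(\theta)},\qquad \tfrac12-O(\eps)\le r_1<1\ \text{ for }|\theta|<\alpha .
\]
Remove $\{r>r_1\}$ from both wedges. What remains is a closed disc $D$, flat near its boundary. It is bounded by two geodesics $q_0,q_1$ joining $\sigma^-$ and $\sigma^+$, of the same length $\sqrt3+O(\eps)$. Its two corners have angle $\beta=\pi/3+O(\eps)$.

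Glue a Euclidean half-plane to each $q_i$ along a segment of its boundary line. At each of $\sigma^\pm$, glue a sector of angle $2\pi-\beta$ between the two free half-lines. The total angle at $\sigma^\pm$ is $4\pi$, and $\Theta=6\pi-2\beta\notin2\pi\Z$. So we have a model surface.

\smallskip
\textbf{Step 2}. The connections.
A geodesic which leaves $D$, across some $q_i$ or from $\sigma^\pm$, is a half-line in one of the four outer pieces. So all connections lie in $D$. Those with an end at $\sigma^0$ are meridians. They are exactly the meridians of the lunes, and they have length $1$.

Consider a connection which is not a meridian. It is nowhere tangent to a meridian, so we may orient it with $\theta$ strictly increasing. It leaves and reaches its endpoints through wedges, so it crosses a whole number of wedges. Its angle $\psi\in(0,\pi)$ with $\partial_r$ satisfies the geodesic equation
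\[
\frac{d\psi}{d\theta}=-\partial_rJ .
\]
Across two consecutive wedges and the lune between them, $\psi$ would decrease by at least $4\pi/3-4\pi\eps>\pi$. So exactly one wedge is crossed, and $\psi$ decreases by at most $2\alpha$.

Suppose that the connection meets $\{r\le2\eps\}$. Under $\Psi$, its first and last portions are segments joining $p(\mp\alpha)$ to points at distance $O(\eps)$ from the origin. Then $\psi$ starts at $\pi-O(\eps)$ and ends at $O(\eps)$, which is impossible for small $\eps$. So the connection stays in the flat part and develops onto the segment from $p(-\alpha)$ to $p(\alpha)$. It is $q_0$ or $q_1$.

A shortest path between two points of $\Sigma$ is a chain of connections. Since $\sqrt3+O(\eps)<2$, we get $d(\sigma^0,\sigma^\pm)=1$ and $d(\sigma^-,\sigma^+)=L(q_i)<2$. Thus every connection is a shortest path and $\Fm<\Fm^\star$. Lemma \ref{L-realize} concludes the proof. \qed

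\subsubsection{The proof of Theorem \ref{T-two}}

We start from a flat surface with an extra end and no unwanted connections. We then close that end in such a way that the geodesics which enter it come back as a thin beam which misses the wells.

\smallskip
\textbf{Step 1}. A flat annulus.
Take the quadrant $Q=\{x,y\ge0\}$, two copies $H,H'$ of the half-plane $\{y\le0\}$, and a sector $C$ of angle $3\pi/2$. Make the identifications
\begin{align*}
Q\ni(1+t,0)&\sim(t,0)\in H, & Q\ni(0,1+t)&\sim(-t,0)\in H &&(t\ge0),\\
Q\ni(1-t,0)&\sim(t,0)\in H', & Q\ni(0,1-t)&\sim(-t,0)\in H' &&(0\le t\le1),
\end{align*}
and glue the two remaining half-lines of $\partial H'$ to the sides of $C$. The result is an open annulus. One end lies in $Q\cup H$. The other lies in $H'\cup C$ and has angle $5\pi/2$.

There are two cone points: $\sigma^-$, the origin of $Q$, and $\sigma^+$, the common image of $(1,0),(0,1)\in Q$. Their angles are $\frac\pi2+\pi+\frac{3\pi}2+\pi=4\pi$ and $4\cdot\pi$. The unit segments on the $x$-axis and the $y$-axis of $Q$ are connections $q_0$ and $q_1$. Every other geodesic issuing from $\sigma^-$ is a half-line in $H'$, in $C$, or in the interior of $Q$.

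\smallskip
\textbf{Step 2}. Closing the first end.
Let $\Gamma$ be the closed curve formed by the arc of radius $4$ about the origin of $Q$ and its two circular continuations in $H$, up to the point where they meet. Let $\CS_0$ be the closed side of $\Gamma$ which contains the cone points. Let $\ell$ be the geodesic through the points $(2,0)$ and $(0,\frac12)$ of $Q$, in this order. Before entering $Q$ it is a half-line of $H$, which crosses $\Gamma$ once, transversally. On leaving $Q$ it crosses $q_1$ and continues as a half-line of $H'$.

Let $I:=[-\eps,\frac\pi2+\eps]$ with $\eps$ small. We use two disjoint rectangles which cross $\Gamma$.
\begin{itemize}
\item The polar coordinates of $Q$, continued into $H$, embed $R_1:=[4-\eps,4+\eps]\times I$ with the metric $dr^2+r^2d\theta^2$.
\item Rescaled Cartesian coordinates embed $R_2:=[5-\eps,5+\eps]\times I$ as a thin rectangle centered at $\ell\cap\Gamma$, with the metric $dr^2+\nu^2d\theta^2$ and with $r$ increasing along $\ell$. We take $\nu>0$ so small that each line $\theta=\text{const}$ enters $\CS_0$ within $R_2$ and then, like $\ell$, crosses the interior of $q_1$ and escapes in $H'$.
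\end{itemize}
Cut off the first end far beyond $\Gamma$ and glue in a disc. The new surface is a plane, in which the complement of $\CS_0\cup R_1\cup R_2$ is an open disc. Join the side $r=4+\eps$ of $R_1$ to the side $r=5-\eps$ of $R_2$ by a strip in this disc. After reversing $\theta$ in $R_2$ if the orientations require it, we obtain a smooth embedding of the band $B:=[4-\eps,5+\eps]\times I$ which extends those of $R_1$ and $R_2$.

Give $B$ the metric $dr^2+\phi(r)^2d\theta^2$, where $\phi$ is smooth and positive, equal to $r$ on $R_1$ and to $\nu$ on $R_2$. It agrees with the flat metric on $B\cap\CS_0$. By a partition of unity, extend the metric of $\CS_0\cup B$ smoothly to the rest of the plane. This is a model surface.

\smallskip
\textbf{Step 3}. Proof of item 1.
The lines $\theta=\text{const}$ of $B$ are geodesics. So a geodesic which leaves $\sigma^-$ through the interior of $Q$ runs along $B$, comes back parallel to $\ell$, and escapes in $H'$ without meeting a cone point. The other geodesics from $\sigma^-$ are as in Step 1. Thus $q_0$ and $q_1$ are the only connections issuing from $\sigma^-$. They have the same length, so both are shortest paths. Lemma \ref{L-realize} gives item 1.

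\smallskip
\textbf{Step 4}. Proof of item 2.
Let $b>1$ and take the strip $Q=\R\times[0,1]$. Glue a half-plane $H_+$ to it by $(b+t,0)\sim(t,0)$ and $(b+t,1)\sim(-t,0)$, $t\ge0$. Glue a half-plane $H_-$ symmetrically on the left. The segments $q_i=[-b,b]\times\{i\}$, $i=0,1$, now have common ends $\sigma^\pm$ and form a closed curve of length $4b$. Glue to this curve the half-cylinder $(\R/4b\Z)\times[0,\infty)$ with the metric $\varrho(h)^2d\xi^2+dh^2$. Here $\varrho$ is smooth and nondecreasing, equal to $1$ near $0$ and to $2h$ for large $h$. The angles at $\sigma^\pm$ are $4\pi$, and the cylinder ends in a cone of angle $8b>2\pi$.

Close the right end as in Step 2, with the following choices. The curve $\Gamma$ consists of $\{x=b+3\}\subset Q$ and three sides of $[-3,3]\times[-3,0]\subset H_+$. The rectangle $R_1$ is given by the Cartesian coordinates of $Q$ near $\{x=b+3\}$, continued into $H_+$. The geodesic $\ell$ passes through $(b+1,0)$ and $(b-1,1)$. The cap does not depend on $b$. Close the left end by the mirror image. We obtain a model surface with a reflection, whose axis consists of $\{0\}\times[0,1]\subset Q$ and two generators of the cylinder.

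A symmetric heteroclinic meets the axis orthogonally. Along geodesics of the cylinder we have $\ddot h=\varrho\varrho'\dot\xi^2\ge0$. So a geodesic orthogonal to the axis at a height $h>0$ never reaches a well. A geodesic orthogonal to the axis at $(0,y)\in Q$, with $0<y<1$, runs through the band, comes back parallel to $\ell$, and enters the cylinder with $\dot h>0$. It does not reach a well either. Hence $q_0$ and $q_1$ are the only symmetric heteroclinics.

Any shortest path between the wells meets the axis. Its first half followed by the mirror image of that half is again a shortest path, so it has no corner. Thus the original path is symmetric. This gives $F=\{q_0,q_1\}$ and $\Fm=2b$.

Finally, the loop $\{b\}\times[0,1]$ bounds a disc which does not depend on $b$. So there is a continuous family of piecewise smooth paths from $(b,y)$ to $\sigma^+$, trivial for $y=0$ and $y=1$, with lengths bounded by a constant $C_1$ independent of $b$. Precede them by the segments $[0,b]\times\{y\}$ and reflect. This joins $q_0$ to $q_1$ through symmetric paths of length at most $2b+2C_1$. We take $R$ in Lemma \ref{L-realize} so large that they lie where $V=V_0$. Parametrize them symmetrically with speed $\sqrt{2(V+\eps')}$, for a small $\eps'>0$. At the two ends of the family, let $\eps'$ decrease to $0$, so that the curves converge in $H^1$ to the two minimizers. We get $\Fc_\sym\le2b+2C_1$, which is less than $3\Fm$ for large $b$. \qed

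\section{On the assumptions (A4) and (A5)}\label{S-asu}

Both assumptions can be checked on the potential alone in the following cases.

\begin{lemma}\label{L-iso}
If $D^2V(\sigma)=\lambda^2\,\mathrm{Id}$, then every connecting orbit with an end at $\sigma$ approaches it exactly at the rate $e^{-\lambda|t|}$. In particular (A4) holds for isotropic wells.
\end{lemma}

\begin{proof}
Up to time reversal, the orbit is eventually a nonconstant trajectory of $\varphi_t$. Since $\Lambda=\lambda\,\mathrm{Id}$, we have $\frac d{dt}\log|\varphi_t(x)|=-\lambda+O(|\varphi_t(x)|)$, and the error term is integrable.
\end{proof}

\begin{lemma}
If $M$ and $V$ are real analytic and $\Sigma=\{\sigma^-,\sigma^+\}$, then (A5) holds.
\end{lemma}

\begin{proof}
The local invariant manifolds are analytic, and hence so are $S_\pm:=S_{\sigma^\pm}$ for small $\rho$. For $x\in\{S_-=\rho\}$, let $\Fq_x$ be the solution with initial data $(x,\nabla S_-(x))$. Fix $x_0\in F_{\sigma^-}$ and $T$ with $\Fq_{x_0}(T)\in B_{\sigma^+}$. Near $x_0$, the set $F_{\sigma^-}$ is defined by the analytic equations
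\[
\Fq_x'(T)=-\nabla S_+(\Fq_x(T)),\qquad \rho+\int_0^Te(\Fq_x)\,dt+S_+(\Fq_x(T))=\Fm .
\]
Analytic sets are triangulable \cite{Loj}, hence locally contractible.
\end{proof}

For example, Theorem \ref{T-main} applies to $V(u)=a(u)\,|u-\sigma^-|^2|u-\sigma^+|^2$ on any real analytic $M$, for every analytic function $a$ with $\inf a>0$.

We do not know whether Theorem \ref{T-main} holds without (A4) and (A5). Since \cite{OB} needs neither, our theorem does not contain the results of that paper. In Proposition \ref{P-descent} the two assumptions enter only through Proposition \ref{P-slide}. Assumption (A5) gives a continuous choice of a nearby minimizer, and (A4) keeps that minimizer at a small angle to the path all the way to the well. This is what allows us to slide with no increase of length at all. An arbitrarily small increase would not be enough, because in Step 3 of that proof the lengths on $K'\setminus K''$ may be arbitrarily close to $n\Fm$.

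\end{document}
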